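# Minimal volume of bordism classes and of fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain and Petean showed that every spin bordism class contains a manifold which collapses with curvature bounded from below. We solve the corresponding problem for two-sided curvature bounds: in dimension at least five, a spin bordism class contains a simply connected manifold of zero minimal volume if and only if its Pontryagin numbers vanish. We also confirm their expectation that fibre bundles with a non-trivially acting compact connected structure group carry F-structures. Finally, we show that every linear bundle of odd-dimensional spheres over a closed manifold has zero minimal volume.

## 1 Introduction

A manifold which is covered by mutually commuting local torus actions can be collapsed by shrinking the orbits. If the dimension of the orbits does not jump, then the curvature stays bounded during the collapse. We recall the precise notions, which are due to Cheeger and Gromov [CG].

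**Definition.** A *T-structure* on a closed manifold $M$ is a finite open cover $\{U_i\}$ with a smooth action of a non-trivial torus $T_i$ on each $U_i$, such that

- the action of $T_i$ on each component of $U_i$ has finite kernel;
- $U_i\cap U_j$ is invariant under $T_i$ and $T_j$, and the two actions commute on it.

The structure is *polarized* if all actions are locally free and, on each non-empty intersection $U_{i_1}\cap\dots\cap U_{i_l}$, the orbits of $T_{i_1}\times\dots\times T_{i_l}$ have constant dimension.

An *F-structure* is the more general notion in which the tori act on finite coverings of the $U_i$. These structures control the invariants
$$\operatorname{MinVol}(M)=\inf\{\operatorname{Vol}(g):|K_g|\le 1\},\qquad \operatorname{Vol}_K(M)=\inf\{\operatorname{Vol}(g):K_g\ge -1\}$$
of Gromov [G]. They also control the minimal entropy $\mathrm h(M)$, the infimum of the topological entropies of the geodesic flows of metrics of volume one. A polarized T-structure implies $\operatorname{MinVol}(M)=0$ by [CG]. Any F-structure implies $\operatorname{Vol}_K(M)=\mathrm h(M)=0$ by [PP1].

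Paternain and Petean [PP2] asked whether $\operatorname{Vol}_K$ vanishes for all simply connected manifolds of dimension at least five. They speculated that even $\operatorname{MinVol}$ vanishes if the dimension is odd or all characteristic numbers are zero. The method of Gromov and Lawson [GL] splits each of these questions into a bordism problem and a surgery problem. The main theorem of [PP2] solves the bordism problem for $\operatorname{Vol}_K$.

That proof rests on Stolz's $\mathbb HP^2$-bundles [S1], whose fibres are shrunk to points. This destroys any upper curvature bound, so it gives nothing for $\operatorname{MinVol}$. Our first result solves the bordism problem for the minimal volume.

**Theorem 1.** *Let $n\ge5$, and let $x$ be a class in $\Omega_n^{\rm Spin}$ or in $\Omega_n^{\rm SO}$. The following are equivalent.*

1. *All Pontryagin numbers of $x$ vanish.*
2. *$x$ contains a manifold of zero minimal volume.*
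3. *$x$ contains a simply connected manifold with a polarized T-structure.*

Thus neither Stiefel–Whitney numbers nor $KO$-characteristic numbers obstruct the vanishing of the minimal volume. The main content is the spin case, since in the oriented case suitable generators can be read off from Wall's work [W].

By [GL], a simply connected manifold of dimension at least five is obtained by surgeries of codimension at least three from any manifold bordant to it. Here bordism means spin bordism if the manifold is spin, and oriented bordism otherwise. This gives:

**Corollary 2.** *Let $M$ be a closed simply connected manifold of dimension at least five whose Pontryagin numbers vanish, for instance one of odd dimension. Then $M$ is obtained by surgeries of codimension at least three from a simply connected manifold of zero minimal volume.*

We do not solve the surgery problem. In particular, we do not decide whether $\operatorname{MinVol}(M)$ itself vanishes.

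A second problem left open in [PP2] concerns bundles with a compact connected structure group. If the fibre has an invariant metric of non-negative curvature, then the total space collapses with a lower curvature bound; see [FY], [PP2] and also [L]. Paternain and Petean considered it plausible that such a total space always admits an F-structure. They pointed out that a result of this kind is needed to carry their bordism theorem over to the minimal entropy. We prove this for every non-trivial action, with no assumption on curvature.

**Theorem 3.** *Let a compact connected Lie group $G$ act smoothly and non-trivially on a closed connected manifold $F$. For every principal $G$-bundle $P$ over a closed manifold, $P\times_GF$ admits a T-structure.*

In general this structure cannot be polarized. For example, an $S^2$-bundle over a base of non-zero Euler characteristic has positive minimal volume. Odd-dimensional spheres behave differently, as the following special case of Theorem 7 shows.

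**Corollary.** *The sphere bundle of any real vector bundle of positive even rank over a closed manifold has zero minimal volume.*

**Example.** The unit tangent bundle of every closed manifold of positive even dimension has zero minimal volume. So does every smooth $S^3$-bundle over a closed manifold, since its structure group reduces to $O(4)$ by [H].

## 2 Existence of T-structures on fibre bundles

A generic section of the adjoint bundle selects circles of gauge transformations wherever it does not vanish. The singularity along its zero set is filled in by induction on the dimension of the base.

Let $G\ne1$ be compact and connected, with an invariant inner product on $\mathfrak g$. Write $G_x$ for the stabilizer of $x\in\mathfrak g$.

**Lemma 4.** *There are finitely many invariant open cones $C_j$ covering $\mathfrak g-\{0\}$, and injective homomorphisms $c_j(x):S^1\to G$ depending smoothly on $x\in C_j$, such that $c_j(x)$ takes values in the centre of $G_x$ and $c_j(\mathrm{Ad}_gx)=g\,c_j(x)\,g^{-1}$.*

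*Proof.* Let $y$ be a unit vector. The centre of $G_y$ contains $\exp(\mathbb Ry)$, hence it contains a circle $c$. An invariant open cone $C$ around the orbit of $y$ has an equivariant map $r:C\to G/G_y$. Set $c(x)=gcg^{-1}$ if $r(x)=gG_y$.

Since $G_x\subset gG_yg^{-1}$, the circle $c(x)$ commutes with $G_x$. The group $G_x$ contains a maximal torus of $G$, and a maximal torus is its own centralizer. Hence $c(x)$ lies in $G_x$. By compactness of the unit sphere, finitely many such cones suffice. ∎

**Proposition 5.** *Let $P\to B$ be a principal $G$-bundle over a closed manifold. There are a finite open cover $\{U_a\}$ of $B$ and free circle actions on the $P|_{U_a}$ commuting with $G$, such that $P|_{U_a\cap U_b}$ is invariant under both corresponding actions and they commute on it.*

*Proof.* We use induction on $\dim B$. Choose a section of $P\times_G\mathfrak g$ transverse to zero, and regard it as a map $\sigma:P\to\mathfrak g$ with $\sigma(pg)=\mathrm{Ad}_{g^{-1}}\sigma(p)$. Its zero set $Z\subset B$ is empty or a closed manifold of smaller dimension.

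Over a tubular neighbourhood of $Z$, identify $P$ with the pull-back of $P|_Z$. After multiplying $\sigma$ by a large constant, we have
$$\{|\sigma|<2\}=P|_Z\times\{x\in\mathfrak g:|x|<2\},\qquad \sigma(p,x)=x,\qquad (p,x)g=(pg,\mathrm{Ad}_{g^{-1}}x).$$
Apply the inductive hypothesis to $P|_Z$, and let the resulting circles act on the first factor. They commute with $G$ and preserve $\sigma$. Their domains cover $\{|\sigma|<2\}$.

On $\{\sigma\in C_j,\ |\sigma|>1\}$ let $\theta\in S^1$ act by
$$p\longmapsto p\cdot c_j(\sigma(p))(\theta).$$
By Lemma 4 this map preserves $\sigma$ and commutes with $G$, so it defines a free circle action. Two such actions commute, because both circles lie in the centre of $G_{\sigma(p)}$. They also commute with every $G$-map which preserves $\sigma$, in particular with the circles coming from $Z$. These gauge circles act trivially on $B$, and their domains are defined in terms of $\sigma$. Hence all overlaps are invariant. ∎

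*Proof of Theorem 3.* We may assume that $G$ acts effectively on $F$. The actions of Proposition 5 induce compatible circle actions on the sets $P|_{U_a}\times_GF$.

Suppose an element of one of the circles acts trivially on a component of such a set. Then it covers the identity of the base, so it has the form $p\mapsto p\gamma(p)$, and $\gamma(p)$ acts trivially on $F$. Hence $\gamma=1$. Since the action on $P$ is free, the element is trivial. ∎

**Corollary 6.** *The manifolds of Theorem 3 satisfy $\operatorname{Vol}_K=\mathrm h=0$. Every spin bordism class of positive dimension contains a manifold with an F-structure, and hence with zero minimal entropy.*

*Proof.* The first statement follows from [PP1]. By [S1], every class in the kernel of $\alpha:\Omega_n^{\rm Spin}\to KO_n$ contains an $\mathbb HP^2$-bundle with structure group $PSp(3)$, and Theorem 3 applies to it.

For $n>0$, the group $KO_n$ is generated by the $\alpha$-invariants of products of copies of a Bott manifold with a point, $S^1$, $T^2$ or the $K3$ surface. For a suitable Bott manifold these products have F-structures [PP2]. ∎

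## 3 Polarized structures on fibre bundles

The circles of §2 may become linearly dependent at some points of an overlap, so a polarized structure requires a different construction. We carry it out for the orthogonal groups.

**Theorem 7.** *Let $F$ be a closed $O(m)$-manifold on which a maximal torus has no fixed points. For every principal $O(m)$-bundle $P$ over a closed manifold, $P\times_{O(m)}F$ admits a polarized T-structure, and hence has zero minimal volume.*

**Remark.** For homogeneous $F$ this is sharp. In that case the number of fixed points of the torus is $\chi(F)$, and $\chi(F)\neq0$ implies $\operatorname{MinVol}(F)>0$.

The proof uses a splitting principle which does not change the base: a vector bundle is a sum of plane bundles and at most one line bundle outside a region covered by free circle actions. To prove this inductively we must allow corners and an auxiliary bundle.

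Let $\xi$ be a Euclidean vector bundle of rank $m$ over $B$, and let $\eta$ be a principal bundle over $B$ with compact structure group. A *circle field* on an open subset is an infinitesimal automorphism of $(\xi,\eta)$ over that subset, given locally up to sign.

A family of $r$ circle fields defined at $x$ is *free at $x$* if the following holds. On some neighbourhood $U$ of $x$ the signs can be chosen so that the fields generate an action of $(\mathbb R/2\pi\mathbb Z)^r$ on $(\xi,\eta)|_U$ which is free on $U$. We can take $U$ to be the product of an orbit with a contractible slice.

**Definition.** A compact manifold with corners $B$ has *fibred faces* if its boundary hypersurfaces are embedded, have mutually compatible collars, and each collar carries a circle field, called a *face field*. We require that

- the bundles and the face fields are products in all collar directions;
- the face fields defined at any point are free there.

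An object on $B$ is *adapted* if it is a product on the collars and invariant under the face fields. Collars may be shortened whenever necessary.

**Definition.** A *free splitting* of $\xi$ consists of

- smooth functions $f_0,\dots,f_r\ge0$ with positive sum;
- circle fields $X_a$ on $\{f_a>0\}$ for $a\ge1$;
- an orthogonal decomposition of $\xi$ over $\{f_0>0\}$ into $[m/2]$ plane bundles and, for odd $m$, a line bundle.

All these data must be adapted. Each $X_a$ must preserve all $f_b$ and each summand of the decomposition. At every point, the $X_a$ and the face fields defined there must together be free.

**Proposition 8.** *Over a compact manifold with fibred faces, $\xi$ has a free splitting for every $\eta$.*

Proposition 8 and Theorem 7 are proved in §5.4 and §5.5.

## 4 Bordism classes

The proof of Theorem 1 has three steps. The first is homotopy theoretic and reduces Stolz's bundles to flat ones.

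Let $G=PSp(3)$. Given elementary abelian $2$-subgroups $V_1,\dots,V_k$ of $G$, their product $V$ acts on $F_V=(\mathbb HP^2)^k$. We identify $V$ with $\{\pm1\}^r$ inside an abstract torus $T_V=(S^1)^r$. The action on $F_V$ need not extend to $T_V$.

The tangent bundle along the fibres of the universal $\mathbb HP^2$-bundle over $BG$ is spin [S1]. Thus, if $\tilde N\to N$ is a principal $V$-bundle over a spin$^c$ manifold, then $\tilde N\times_VF_V$ is spin$^c$, and its determinant line is pulled back from $N$.

**Proposition 9.** *Let $x\in\Omega^{\rm Spin}_n$ have finite order. Its image in $\Omega_n^{{\rm Spin}^c}$ is a finite sum of classes $[\tilde N\times_VF_V]$, for various $V$ as above, where each $[N,\tilde N]$ lies in the kernel of*
$$\Omega^{{\rm Spin}^c}_*(BV)\longrightarrow\Omega^{{\rm Spin}^c}_*(BT_V).$$

In the second step we regard the resulting bordisms as spin bordisms which are singular along codimension two submanifolds with normal crossings. We then pass to the link of the singular set. As in the classical plumbing description of graph manifolds, this link carries commuting circle actions.

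**Definition.** A *circle system* on a closed manifold consists of finitely many smooth functions $f_a\ge0$ with positive sum, and circle actions on the sets $\{f_a>0\}$. The actions must preserve all $f_b$ and commute, and the generators defined at any point must be linearly independent there.

A circle system is in particular a polarized T-structure.

**Proposition 10.** *Every class of finite order in $\Omega_n^{\rm Spin}$ contains a manifold with a circle system.*

The third step makes the representative simply connected.

**Proposition 11.** *Let $M$ be a non-empty closed oriented (respectively spin) manifold of dimension $n\ge5$ with a circle system. Then $M$ is oriented (respectively spin) bordant to a simply connected manifold with a polarized T-structure.*

These propositions are proved in §5.

*Proof of Theorem 1.* The implication $3\Rightarrow2$ is [CG], and $2\Rightarrow1$ follows from Chern–Weil theory.

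Assume 1, so that $x$ has finite order. We may add $S^1\times S^{n-1}$, as a boundary, to any representative. By Proposition 11 it therefore suffices to find a representative with a circle system. In the spin case this is Proposition 10.

In the oriented case, Wall [W] shows that $x$ is a sum of classes of submanifolds dual to $w_1$ in products $Y\times Q_1\times\dots\times Q_j$ with $j\ge1$. Here $Y$ is oriented, and each $Q_i$ is the mapping torus of an orientation reversing involution of a Dold manifold $(S^p\times\mathbb CP^q)/\mathbb Z_2$ with $p$ odd.

Such a product fibres over $T^j$, and the dual submanifold is the preimage of the kernel $T^{j-1}$ of the sum map $T^j\to S^1$. For $j\ge2$ it is a flat bundle with finite holonomy over a torus, so it has a locally free circle action. For $j=1$ it is the product of $Y$ with a Dold manifold, and the Hopf action on $S^p$ induces a locally free circle action. ∎

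## 5 Proofs

### 5.1 Proof of Proposition 9

All torsion in $\Omega_*^{\rm Spin}$ is $2$-primary [ABP], so we localize at $2$. Cohomology has coefficients in $\mathbb F_2$. Let $\mathcal A$ be the Steenrod algebra and $\mathcal A(1)$ the subalgebra generated by $Sq^1$ and $Sq^2$. Put $C\eta=S^0\cup_\eta e^2$, where in this subsection $\eta$ is the Hopf map. Recall that $ko\wedge C\eta\simeq ku$. We use the following results.

**(a)** $MSpin$ is a wedge of spectra $ko\langle8a\rangle$, $ko\langle8a+2\rangle$ and $\Sigma^iH\mathbb F_2$. The orientation $D:MSpin\to ko$ is the projection onto a summand, so it has a section $\sigma$ [ABP]. Moreover
$$H^*ko\langle8a\rangle=\Sigma^{8a}\mathcal A\otimes_{\mathcal A(1)}\mathbb F_2,\qquad H^*ko\langle8a+2\rangle=\Sigma^{8a+2}\mathcal A\otimes_{\mathcal A(1)}J,$$
where $J=\mathcal A(1)/\mathcal A(1)Sq^3$ [St].

**(b)** The transfer $MSpin\wedge\Sigma^8BG_+\to MSpin$, which forms total spaces of $\mathbb HP^2$-bundles, lifts to a split surjection onto the homotopy fibre of $D$ [S1], [S2].

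**(c)** $H^*(BG)$ is a polynomial ring [K]. A class which vanishes on all elementary abelian $2$-subgroups is nilpotent [Q]. Hence $\bigoplus_{V'}H_*(BV')\to H_*(BG)$ is onto in mod $2$ homology, where $V'$ runs through these subgroups of $G$.

**(d)** There is a finite spectrum $A_1$ whose cohomology is free of rank one over $\mathcal A(1)$. It is the cofibre of a map $\Sigma^2Y\to Y$ which is zero in mod $2$ homology, where $Y=(S^0\cup_2e^1)\wedge C\eta$ [DM]. The composite
$$b:A_1\longrightarrow\Sigma^3Y\longrightarrow\Sigma^4C\eta$$
of the collapse maps is therefore onto in mod $2$ homology.

**(e)** A bounded below spectrum of finite type whose cohomology is free over $\mathcal A$ is a wedge of suspensions of $H\mathbb F_2$ [M]. By (a), this applies to $Z\wedge A_1$ for each of the summands $Z$ of $MSpin$. In particular $ko\wedge A_1\simeq H\mathbb F_2$.

**Step 1.** *The image of $x$ in $MSpin_n(C\eta)$ is $b_*\tilde x$ for some $\tilde x\in MSpin_{n+4}(A_1)$.*

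We treat each summand $Z$ separately. For $Z=\Sigma^iH\mathbb F_2$ the claim follows from (d). Multiples of $\eta$ map to zero in $Z\wedge C\eta$. The only remaining torsion is the lowest homotopy group of $Z=ko\langle8a+2\rangle$.

In that case $\pi_{8a+2}(Z\wedge C\eta)=\mathbb Z/2$ is detected by the lowest cohomology class $u$. The module
$$H^*(Z\wedge A_1)=\Sigma^{8a+2}\mathcal A\otimes_{\mathcal A(1)}(J\otimes\mathcal A(1))$$
is free on the classes $j\otimes1$, where $j$ runs through a basis of $J$. We have $b^*u=\iota\otimes\theta$, where $\iota$ generates $J$ and $\theta=Sq^2Sq^2$ is the only non-zero element of degree four in $\mathcal A(1)$.

The antipode fixes $\theta$, so $\iota\otimes\theta\equiv\theta\iota\otimes1$ modulo decomposables. Since $Sq^1Sq^3=0$, the ideal $\mathcal A(1)Sq^3$ vanishes in degree four, and therefore $\theta\iota\neq0$. Thus $b^*u$ is indecomposable. By (e) it is non-zero on some homotopy class of $Z\wedge A_1$, and $b_*$ maps this class to the generator.

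**Step 2.** For $V=V_1\times\dots\times V_k$ with $k\geq 0$, and for any spectrum $X$, iterating the transfer gives a map
$$\Psi_V:MSpin_*(X\wedge BV_+)\longrightarrow MSpin_{*+8k}(X)$$
which is natural in $X$. *We claim that $\tilde x$ is a finite sum $\sum\Psi_V\,\sigma_*z_V$ with $z_V\in ko_*(A_1\wedge BV_+)$.*

Let $y\in MSpin_j(A_1\wedge BV_+)$. By (b), the class $y-\sigma_*D_*y$ is the transfer of an element of $MSpin_{j-8}(A_1\wedge BV_+\wedge BG_+)$. By (e), the homology theory represented by $MSpin\wedge A_1$ is a sum of shifted copies of mod $2$ homology. So by (c) this element is a sum of classes coming from groups $MSpin_{j-8}(A_1\wedge B(V\times V')_+)$.

Start with $y=\tilde x$ and repeat the argument on the new classes. The process ends because the degree drops by eight each time.

**Step 3.** Put $y_V=\sigma_*b_*z_V\in MSpin_*(C\eta\wedge BV_+)$. By naturality, the image of $x$ in $MSpin_n(C\eta)$ is $\sum\Psi_Vy_V$.

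By (e) we have $2z_V=0$. The image of $b_*z_V$ in $ko_*(C\eta\wedge (BT_V)_+)=ku_*(BT_V)$ is therefore zero, because $BT_V$ has only even cells and this group is torsion free. Since $\sigma$ is a map of spectra, $y_V$ maps to zero in $MSpin_*(C\eta\wedge(BT_V)_+)$.

Finally apply the map
$$MSpin\wedge C\eta\longrightarrow MSpin\wedge\Sigma^{-2}\mathbb CP^\infty=MSpin^c.$$
On spin$^c$ bordism, $\Psi_V$ sends $[N,\tilde N]$ to $[\tilde N\times_VF_V]$. The classes $x$ and $y_V$ are $2$-primary torsion, so the relations obtained hold without localization. ∎

### 5.2 Proof of Proposition 10

Let the spin manifold $X$ represent the given class. Consider one of the pairs $(N,\tilde N)$ from Proposition 9. There is a compact spin$^c$ manifold $W$ with boundary $N$, and a principal $T_V$-bundle $\mathcal P$ over $W$ extending $\tilde N\times_VT_V$.

Let $L_0$ be the determinant line of $W$. For $1\le i\le r$, let $L_i$ be the line bundle associated with $\mathcal P$ by the character $t_i^2$. Sections of $L_i$ are functions on $\mathcal P$ with $s_i(qt)=t_i^{-2}s_i(q)$.

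Choose sections $s_0,\dots,s_r$ of $L_0,\dots,L_r$ which are transverse to zero and whose zero sets $D_i$ are in general position. For $i\geq1$ we require $s_i=1$ on $\tilde N$. Then
$$\tilde W=\{q\in\mathcal P: s_i(q)\in\mathbb R_{>0}\text{ for all }i\ge1\}$$
is a principal $V$-bundle over $W-\bigcup_{i\ge1}D_i$ which extends $\tilde N$.

Choose compatible tubular neighbourhoods of the $D_i$, starting at the deepest intersections. Identify the $i$-th tube with the open unit disc bundle of $L_i|_{D_i}$, and identify the bundles over it with pull-backs from $D_i$. After a homotopy of the sections which preserves the zero sets and the boundary condition, we may assume that on this tube $s_i$ is tautological and the other $s_j$ are pulled back.

The rotations $\rho_i$ of the tubes then lift to $\mathcal P$. They commute with each other and with $T_V$, and they preserve the radial functions $r_j$ of all tubes.

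The rotation $\rho_0$ preserves $\tilde W$. For $i\ge1$ we have $s_i\circ\rho_i(\theta)=e^{\sqrt{-1}\,\theta}s_i$, while the other $s_j$ are invariant. Hence $\rho_i(2\theta)$, followed by the element $e^{\sqrt{-1}\,\theta}$ of the $i$-th factor of $T_V$, preserves $\tilde W$. We obtain commuting circle actions on the parts of $\tilde W\times_VF_V$ lying over the tubes. Away from the $D_i$ their generators are linearly independent, because their projections to $W$ are.

Proposition 9 provides a spin$^c$ bordism $U$ from $X$ to the disjoint union of the manifolds $\tilde N\times_VF_V$. Attach all the manifolds $\tilde W\times_VF_V$ to $U$, and call the result $Y$.

The pulled back sections $s_0$ extend over $U$ to a section of the determinant line of $Y$ which is transverse to zero. We choose it to agree on $X$ with the trivialization given by the spin structure. The pulled back tubes around the $D_0$ extend to a tube around its zero set, disjoint from $X$. This also extends $\rho_0$ and $r_0$.

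Take a smooth function $\chi$ with $\chi(t)=t^2$ near $0$, with $0<\chi<1$ on $(0,1)$, and with $\chi=1$ on $[1,\infty)$. Let $a$ run through all the tubes in $Y$. Extend $\chi(r_a)$ by $1$ outside the tube, and put
$$u=\prod_a\chi(r_a).$$
Let $\varepsilon\in(0,1)$ be a regular value of $u$. Then $\{u\ge\varepsilon\}$ is a compact bordism from $X$ to $X'=\{u=\varepsilon\}$. The section $s_0$ trivializes its determinant line, so it is a spin bordism.

All the circles preserve $X'$. Together with the functions $f_a=1-\chi(r_a)$ they form a circle system on $X'$. ∎

### 5.3 Proof of Proposition 11

We construct an invariant submanifold of codimension two which carries the fundamental group. Its neighbourhood is then replaced by a simply connected circle bundle.

Let $C_a=\{f_a=\max_bf_b\}$. After multiplying the $f_a$ by generic positive constants, the walls $C_a\cap C_b$ and their intersections are cut out transversally. For small $\delta>0$ we may use the smaller charts
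$$U_a=\{f_a>\max\nolimits_bf_b-\delta\}.$$

Non-principal orbits lie in fixed sets of non-trivial orientation preserving periodic maps, which have codimension at least two. Triple intersections of the $C_a$ also have codimension two. In each component of $M$ we can therefore choose a bouquet of loops which generates $\pi_1$ and avoids these sets. We take its base point off the walls, and let it cross the walls transversally in pairwise distinct $T^2$-orbits.

A crossing orbit $O\subset C_a\cap C_b$ has an invariant neighbourhood $O\times D^{n-2}$ in which $y_1=f_a-f_b$ is the first coordinate of the disc. Let $H_O=O\times D^{n-3}$, where $D^{n-3}$ is a small round disc in the hyperplane $y_{n-2}=0$. Around the orbit of each base point, choose similarly an invariant hypersurface $S^1\times D^{n-2}$.

After a homotopy, the bouquets run inside these pieces and along arcs joining their boundaries. Each arc lies in the interior of a single $C_a$. Project it to the space of principal orbits there, which is a manifold of dimension $n-1\ge4$.

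By general position, the projected arcs are disjointly embedded and meet the images of the pieces only at their ends. Thicken them to bands $[0,1]\times D^{n-3}$, twisted so that the union is two-sided, and add the preimages of the bands to the pieces. After rounding corners we obtain a compact two-sided hypersurface $H\subset M$ with the following properties.

- $H$ has one component in each component of $M$, and the inclusion is onto on fundamental groups.
- $H$ is built from handles of index at most two.
- For small $\delta$, the set $H\cap U_a$ is invariant under the $a$-th circle.

Let $\Sigma=\partial H$. Since $\dim H\ge4$, the pair $(H,\Sigma)$ is $1$-connected, so $\Sigma$ also has the first property.

The normal bundle of $\Sigma$ is invariantly framed by the normal of $H$ and the inward normal of $\Sigma$ in $H$. Choose a corresponding tube $\Sigma\times D^2$ on which the circles act through the first factor. Near the walls, take its discs inside the level sets of $y_1$. Then each $U_a$ meets the tube in a union of discs.

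By connected sums and surgeries on circles in the interior, change $H$ into a connected, simply connected manifold with boundary $\Sigma$. In the spin case, preserve the spin structure. Let $Q$ be the connected sum of the result with the non-trivial linear $S^{n-3}$-bundle over $S^2$.

Let $L\to Q$ be the complex line bundle which is pulled back from the Hopf bundle on the last summand and is trivial elsewhere. The class $c_1(L)$ takes the value $\pm1$ on a $2$-sphere, so the circle bundle $S(L)$ is simply connected. In the spin case, $w_2(Q)\equiv c_1(L)$ modulo $2$ relative to $\Sigma$. Hence the disc bundle $D(L)$ has a spin structure extending that of $\Sigma\times D^2$.

Attaching $D(L)$ to $M\times[0,1]$ along $\Sigma\times\frac12D^2$ gives a bordism of the required kind from $M$ to
$$M'=\big(M-\Sigma\times\operatorname{int}\tfrac12D^2\big)\cup S(L).$$
Rotation of the fibres of $S(L)$ extends over $\Sigma\times\{\frac12\le|z|<1\}$. There it commutes with the old circles and is independent of them. Thus $M'$ has a polarized T-structure.

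In each component of $M-\Sigma$, the image of $\pi_1(\Sigma\times S^1)$ contains the meridian and maps onto the fundamental group of the corresponding component of $M$. It therefore normally generates the fundamental group of that component of $M-\Sigma$. By van Kampen's theorem, $M'$ is simply connected. ∎

### 5.4 Proof of Proposition 8

Since the face fields are free, an invariant object on a corner is the same as an object on the quotient manifold of that corner. Transverse sections, tubular neighbourhoods and collars can therefore be chosen adapted, together with the identifications of bundles and given invariant subbundles with their pull-backs. One constructs them on the quotients of the deepest corners, pulls back, and extends as a product. One then continues on the next corners with the relative form of the usual existence theorem.

We use induction on $m+\dim B$. For $m\le2$ take $f_0=1$. Now let $m\ge3$.

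**Circles near the zero set.** Choose an adapted section $s$ of $\xi$ transverse to zero. Its zero set $Z$ is empty or has fibred faces and smaller dimension. After scaling $s$, an adapted tubular neighbourhood identifies $\{|s|<5\}$ with
$$N=\{x\in\xi|_Z:|x|<5\},$$
in such a way that $\xi$ and $\eta$ are pulled back from $Z$ and $s(x)=x$.

By induction there is a free splitting $(f_a,X_a)$ over $Z$. Composing $f_0$ with a function vanishing near $0$, we may assume that the decomposition is defined near the support of $f_0$. Pull the $f_a$ back to $N$. The fields $X_a$ act on $N$ and on the bundles over $N$, and they preserve $s$.

Over $\{f_0>0\}$ write $x=z+te$. Here $z=\sum z_i$ is the component in the plane bundles and $e$ is a unit vector of the line bundle. For even $m$ we put $t=0$. Let $Y_i$ be the circle field which rotates the $i$-th plane, both in $N$ and in the fibres of $\xi$, and acts trivially on the fibres of $\eta$. It also preserves $s$.

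Take $\chi\ge0$ constant near $0$ and positive exactly on $[0,4)$. Consider the pairs
$$\big(f_a\,\chi(|x|),\,X_a\big)\quad(a\ge1),\qquad\big(f_0\,|z_i|^2\chi(|x|),\,Y_i\big),$$
and denote them collectively by $(u_j,W_j)$, with $W_j$ restricted to $\{u_j>0\}$. They are adapted, and every $W_j$ preserves every $u_l$.

Together with the face fields they are free wherever defined. Indeed, they commute because the $X_a$ and the face fields preserve the decomposition. These fields act freely on $Z$, while the $Y_i$ fix $Z$ and act freely on the non-zero coordinates $z_i$.

**A reduction outside a compact set.** Choose $\delta>0$ so small that $f_0\le\delta$ implies $f_a>0$ for some $a\ge1$. Put
$$K=\{f_0\le\delta,\ |x|\le3\}\ \cup\ \{f_0\ge\delta,\ |z|=1,\ t=0\}.$$
This compact set is covered by the sets $\{u_j>0\}$.

If $m$ is even, then $B-K$ is the disjoint union of the inner part $\{f_0>\delta,\ |x|<1\}$ and an open outer part. On the inner part, $\xi$ is already decomposed. On the outer part, $s$ spans a line bundle $\ell\subset\xi$.

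If $m$ is odd, we construct a line bundle $\ell\subset\xi$ on all of $B-K$. Take a smooth $\kappa:[0,\infty)\to[0,1]$ which equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Where $f_0>\delta$, set
$$w=|z|+\sqrt{-1}\,t,\qquad q=\pm\sqrt{w^2-\kappa(|w|)},\qquad \ell=\mathbb R\cdot\Big(\operatorname{Re}(q)\frac z{|z|}+\operatorname{Im}(q)\,e\Big).$$
The function $q$ vanishes only at $w=1$, that is, on $K$. The line does not depend on the signs of $q$ and $e$.

Near $z=0$ take the branch with $\operatorname{Im}q>0$. Then $\operatorname{Re}q$ is odd and $\operatorname{Im}q$ is even as a function of $|z|$, so $\ell$ is smooth there. For $|x|\ge3$ the line is spanned by $s$, and we use $s$ to define $\ell$ on the rest of $B-K$.

In both cases the subbundles just described are adapted and invariant under all $W_j$.

**Cutting and gluing.** Choose $\delta_j>0$ so small that the sets $\{u_j>\delta_j\}$ cover $K$. By Sard's theorem we can arrange that the hypersurfaces $\{u_j=\delta_j\}$ are regular and in general position with each other and with the corners of $B$. Then
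$$R=\{u_j\le\delta_j\text{ for all }j\}\subset B-K$$
has fibred faces, with the $W_j$ as new face fields. We choose two-sided collars for the new faces, with coordinates $u_j-\delta_j$, on which the bundles, the above subbundles and the face fields are products.

On inner components of $R$ we take the free splitting with $f_0=1$. On the other components we apply the inductive hypothesis to $\ell^\perp$, adding the frame bundle of $\ell$ to $\eta$. This gives a free splitting of $\xi=\ell^\perp\oplus\ell$. For even $m$, the two line bundles are combined into a plane bundle. Call the result $(f'_c,X'_c)$.

Take $\varepsilon<\min\delta_j$ so small that these data are products on collars of width $2\varepsilon$. Extend them as products over $\{u_j<\delta_j+2\varepsilon\text{ for all }j\}$. Let $\psi\ge0$ be smooth, equal to $1$ on $(-\infty,0]$ and positive exactly on $(-\infty,\varepsilon)$. On $B$ use the functions
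$$f'_c\prod_j\psi(u_j-\delta_j)\qquad\text{and}\qquad\psi(\delta_j-u_j).$$
The first kind carries the fields $X'_c$, or the decomposition if $c=0$. The second kind carries the fields $W_j$.

The functions of the first kind have positive sum on $R$, and those of the second kind have positive sum on $B-R$. The domain of $W_j$ meets domains of the first kind only inside the $j$-th collar. There all data are products and invariant under $W_j$, and freeness holds because it holds on the faces of $R$. Hence we have a free splitting over $B$. ∎

### 5.5 Proof of Theorem 7

Let $k=[m/2]$, let $H=O(2)^k\times O(1)^{m-2k}$, and let $T=SO(2)^k$ be its identity component. We first make the usual choice of complements to the isotropy algebras on the fibre.

**Lemma 12.** *There are a finite cover of $F$ by $T$-invariant open sets $F_{\mathfrak h}$, and non-trivial subtori $T_{\mathfrak h}\subset T$, with the following properties. The pairs $(F_{\mathfrak h},T_{\mathfrak h})$ are permuted by $H$, and $T_{\mathfrak h}$ acts locally freely on $F_{\mathfrak h}$. If two of the sets meet, then one of the two tori contains the other.*

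*Proof.* Fix an $H$-invariant metric on $F$. Let $\mathfrak h$ run through the finitely many isotropy algebras of the $T$-action, in order of decreasing dimension $d$.

Let $K_{\mathfrak h}$ be the fixed set of $\mathfrak h$ minus the sets $F_{\mathfrak h'}$ with $\dim\mathfrak h'>d$. It is compact, and all its points have isotropy algebra $\mathfrak h$. Choose $\varepsilon_d>0$, no larger than the previous choices, so that for every $\mathfrak h$ of dimension $d$ the isotropy algebras on the $2\varepsilon_d$-neighbourhood of $K_{\mathfrak h}$ are contained in $\mathfrak h$. Let $F_{\mathfrak h}$ be the $\varepsilon_d$-neighbourhood of $K_{\mathfrak h}$. These sets cover $F$.

Suppose $F_{\mathfrak h}$ meets $F_{\mathfrak h'}$ and $\dim\mathfrak h\le\dim\mathfrak h'=d'$. Then some point of $K_{\mathfrak h}$ lies within $2\varepsilon_{d'}$ of $K_{\mathfrak h'}$, so $\mathfrak h\subset\mathfrak h'$.

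Let $T_{\mathfrak h}$ be the torus whose Lie algebra is the rational subspace $\mathfrak h^\perp\subset\mathbb R^k$. It is non-trivial because $T$ has no fixed points, and it has the stated properties. ∎

Let $\xi$ be the vector bundle associated with $P\to B$, and put $E=P\times_{O(m)}F$. Choose a free splitting of $\xi$, and choose $\delta>0$ so that the sets $\{f_a>\delta\}$, $a\geq0$, cover $B$.

For $x\in B$ let $I(x)=\{a:f_a(x)\ge\delta\}$. Choose a neighbourhood $U_x$ which is the product of an orbit and a ball for the free torus action generated by the $X_a$ with $a\in I(x)-\{0\}$. Make the ball so small that on $U_x$ we have $f_a>0$ for $a\in I(x)$ and $f_a<\delta$ for $a\notin I(x)$.

If $0\in I(x)$, the summands of $\xi|_{U_x}$ can be oriented invariantly. This reduces $P|_{U_x}$ to a principal $T$-bundle $P_x$.

Finitely many $U_x$ cover $B$. For these we take the following charts on $E$:

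- the preimage of $U_x\cap\{f_a>\delta\}$, with the circle generated by $X_a$, for $a\in I(x)-\{0\}$;
- the part of $P_x\times_TF_{\mathfrak h}$ over $U_x\cap\{f_0>\delta\}$, with the fibrewise action of $T_{\mathfrak h}$, if $0\in I(x)$.

These charts cover $E$. If a chart of the first kind with index $a$ meets a chart over $U_y$, then $a\in I(y)$. Hence $X_a$ preserves that chart and commutes with its action.

Two reductions $P_x$ and $P_y$ differ locally by an element of $H$. By Lemma 12, overlapping charts of the second kind are therefore mutually invariant and have nested tori.

Finally consider any intersection of charts. The distinct fields $X_a$ which occur are independent already on $B$, and the largest $T_{\mathfrak h}$ which occurs acts locally freely along the fibres. Thus the dimension of the orbits is constant, and the T-structure is polarized. ∎
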